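# The orders $p^nq$ of simple skew braces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byott proved that if $q$ divides $(p^p-1)/(p-1)$, then there are exactly two simple skew braces of order $p^pq$. For arbitrary distinct primes $p,q$, we determine every $n$ for which a simple skew brace of order $p^nq$ exists. For the least such $n$ we classify the simple skew braces and find their automorphism groups. Byott's theorem is the case in which this least exponent equals $p$.

## 1. Introduction

A *skew brace* is a set $B$ with two group laws satisfying $a\circ(b+c)=a\circ b-a+a\circ c$ [GV]. It is a *brace* if $(B,+)$ is abelian. An *ideal* is a normal subgroup of both groups that is invariant under all the maps $\lambda_a(b)=-a+a\circ b$. A nonzero skew brace is *simple* if its only ideals are $0$ and $B$.

### Previous results

Let $p\ne q$ be primes. To our knowledge, the best results on simple skew braces of order $p^nq$ are the following.

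* Computation found two of order $12$ and a simple brace of order $24$ [KSV].
* If $q\mid(p^p-1)/(p-1)$, there are exactly two of order $p^pq$. They are mutually opposite and have automorphism group $C_p$ (Byott [By]).
* If $p\mid q-1$, there are simple braces of order $p^{k(q-1)+1}q$. More generally, there are simple braces of order $p^{\dim V+1}q$ for suitable orthogonal $\mathbb F_p[C_q\rtimes C_p]$-modules $V$ (Bachiller [Ba]; Bachiller, Cedó, Jespers and Okniński [BCJO2]).
* If $p\mid q-1$ and $p$ is odd, there are simple skew braces of order $p^{2k(q-1)+1}q$ with nonabelian nilpotent additive group (Damele [D3]).
* Smoktunowicz [Sm] gave necessary conditions on the order of a simple brace. For skew braces, [D1, Theorem C] implies $q>p$.

Damele [D2] also builds towers of simple skew braces from Byott's examples, but the new orders are divisible by $q^2$. Determining the orders $p^\alpha q^\beta$ of simple braces is Problem 5.2 of [BCJO1]. We solve the corresponding problem for skew braces when $\beta=1$.

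### New results

When $p\mid q-1$, put
$$d=\operatorname{lcm}\bigl(p,\operatorname{ord}_q(p)\bigr).$$

**Theorem A.** *Let $p\neq q$ be primes and $n\ge1$. A simple skew brace of order $p^nq$ exists if and only if $p\mid q-1$ and one of the following holds:*

1. *$d$ is odd, and $n\in\{d,2d,2d+1\}$ or $n\ge 3d$;*
2. *$d$ is even, and $n\in\{d,d+1\}$ or $n\ge 2d$;*
3. *$p=2$, $4\mid d$ and $n=d+2$.*

For example:

| $(p,q)$ | $d$ | exponents that occur |
|---|---|---|
| $(2,3)$ | 2 | $n\ge2$ |
| $(2,5)$ | 4 | $4,5,6$ and $n\ge8$ |
| $(2,7)$, $(3,7)$ | 6 | $6,7$ and $n\ge12$ |
| $(3,13)$ | 3 | $3,6,7$ and $n\ge9$ |
| $(5,11)$ | 5 | $5,10,11$ and $n\ge15$ |

**Theorem B.** *Let $p\mid q-1$. Every simple skew brace of order $p^dq$ has as additive group a Frobenius group $C_p^d\rtimes C_q$, has a normal multiplicative Sylow $q$-subgroup, and is not isomorphic to its opposite. Up to isomorphism, the complete list is as follows.*

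1. *There is one opposite pair whose automorphism group is cyclic of order $d$.*
2. *If $p=2$ and $d=4r$, there is one further opposite pair for each irreducible factor $g$ of $Z^{2^r}+Z+1\in\mathbb F_2[Z]$. Its automorphism group is cyclic of order $d/\deg g$.*

*Thus there are exactly two simple skew braces of order $p^dq$, unless $p=2$ and $d=4r$, in which case the number is*
$$2+\frac1r\sum_{j\mid r,\ j\text{ odd}}\varphi(j)\,2^{r/j}.$$

Byott's hypothesis is equivalent to $d=p$. Outside that case, Theorem B gives, for instance, exactly four simple skew braces of order $80$ and exactly two of order $448$.

Byott remarks in [By] on the lack of classifications of simple *braces* of composite order. Our method gives one for infinitely many orders.

**Theorem C.** *If $p\mid q-1$ and $d$ is even, then there is exactly one simple brace of order $p^{d+1}q$, up to isomorphism.*

Existence in Theorem C also follows from [BCJO2]. The new assertion is uniqueness.

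Section 3 proves existence in Theorem A, Sections 4 and 5 prove nonexistence, and Section 6 proves Theorems B and C.

## 2. Preliminaries

### 2.1. Skew braces

We use the following standard facts (see [GV]). Write $N=(B,+)$, $G=(B,\circ)$ and $\operatorname{inn}(g)(y)=g+y-g$. The skew brace identity says that each $\lambda_g$ is an automorphism of $N$. Put
$$\mu_g(y)=g\circ y-g=\operatorname{inn}(g)\lambda_g(y).$$
Both $\lambda$ and $\mu$ are homomorphisms $G\to\operatorname{Aut}N$. Passing to the *opposite* skew brace, by reversing $+$, interchanges them and preserves ideals.

A $\lambda$-invariant subgroup of $N$ is a subgroup of $G$. The socle $\operatorname{Soc}B=\ker\lambda\cap\ker\mu$ is an ideal, and it is zero if $B$ is simple of composite order.

If a group acts regularly on $N$ through $\operatorname{Hol}(N)=N\rtimes \operatorname{Aut}N$, then transporting its law along the orbit map of $0$ gives a skew brace with additive group $N$.

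### 2.2. Weights

Let an elementary abelian $q$-group $E$ act on a finite $p$-group $X$. Choose an $E$-invariant series with elementary abelian factors. The *weights* of $X$ are the characters $E\to\overline{\mathbb F}_p^{\,\times}$ occurring in these factors, counted with multiplicity.

We use the usual facts on coprime action: $X=[X,E]C_X(E)$; $[X,E,E]=[X,E]$; fixed points lift from quotients; and $X=[X,E]\times C_X(E)$ when $X$ is abelian. In particular, the trivial weight has multiplicity $\log_p|C_X(E)|$.

**Lemma 2.1.** *Let a $p$-subgroup $S\le\mathbb F_q^\times$ act on $E$ by scalars. The weights of a nontrivial irreducible $\mathbb F_p[E\rtimes S]$-module are nontrivial, have multiplicity one, and form a single orbit under $\langle p,S\rangle\le\mathbb F_q^\times$. They determine the module.*

*Proof.* An irreducible module on which $E$ acts trivially is trivial, because $S$ is a $p$-group. The group $S$ acts freely on the nontrivial characters of $E$. By Clifford theory, the other irreducible modules over $\overline{\mathbb F}_p$ are therefore induced from these characters and correspond to their $S$-orbits. An irreducible module over $\mathbb F_p$ becomes, over $\overline{\mathbb F}_p$, the sum of the distinct Frobenius conjugates of one of these. ∎

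**Lemma 2.2.**

(a) *If $X=[X,E]$ has the trivial weight, then it has two mutually inverse nontrivial weights.*

(b) *Suppose that no nontrivial weight of $X$ is repeated. Let $\alpha\in\operatorname{Aut}X$ commute with $E$ and act trivially on the factors of an $E$-invariant central series. Then $\alpha$ fixes $[X,E]$ pointwise.*

*Proof.* (a) The group $X/X'$ has no trivial weight. Let $\gamma_i/\gamma_{i+1}$ be the first lower central factor that has one. It is a quotient of $(\gamma_{i-1}/\gamma_i)\otimes(X/X')$, whose weights are products of two nontrivial weights of $X$.

(b) Intersect the series with $Y=[X,E]$ to get $Y=Y_0\ge Y_1\ge\cdots$. If $\alpha$ is trivial on $Y/Y_i$, then $y\mapsto y^{-1}\alpha(y)$ induces an $E$-homomorphism $Y/Y_i\to Y_i/Y_{i+1}$. Its image has no trivial weight, since $Y=[Y,E]$. Any nontrivial weight of the image would be repeated in $X$. So the image is trivial, and we conclude by induction. ∎

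**Lemma 2.3.** *If a cyclic $p$-group acts transitively by affine maps on $\mathbb F_p^m$, then $m\le1$ or $p=m=2$.*

*Proof.* Let $m\ge1$. A generator is represented by a unipotent matrix $J$ of size $m+1$ and order $p^m$. Hence $(J-1)^{p^{m-1}}\neq0$, and so $p^{m-1}\le m$. ∎

### 2.3. The algebra $F$

Suppose $p\mid q-1$. Fix $\sigma\in\mathbb F_q^\times$ of order $p$. Then $\Omega=\langle p,\sigma\rangle$ is the subgroup of $\mathbb F_q^\times$ of order $d$. Let $\zeta\in\overline{\mathbb F}_p$ have order $q$, and put
$$F=\mathbb F_p[Z]\Big/\Bigl(\prod_{t\in\Omega}(Z-\zeta^t)\Bigr).$$
Let $\xi$ be the class of $Z$. The group $\Omega$ acts on the ring $F$ by $t(\xi)=\xi^t$. Over $\overline{\mathbb F}_p$, the algebra $F$ becomes a product of $d$ copies of $\overline{\mathbb F}_p$, permuted regularly by $\Omega$. Together with Lemma 2.1, this gives the following facts.

* For $0\ne x\in\mathbb F_q$, the element $\xi^x-1$ is a unit.
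* The trace form $\operatorname{Tr}(uv)$ is nondegenerate and $\Omega$-invariant, and $F$ is a free $\mathbb F_p[\Omega]$-module of rank one.
* Let $S\le\Omega$ be a nontrivial $p$-subgroup and $0\ne j\in\mathbb F_q$. Write $F(j)$ for $F$ with $x\in\mathbb F_q$ acting as $\xi^{jx}$. Then $F(j)$ is a faithful irreducible $\mathbb F_q\rtimes S$-module. Its endomorphism ring is the fixed ring $F^S$, which is therefore a field of order $p^{d/|S|}$.

We have $-1\in\Omega$ exactly when $d$ is even. In that case we write $u\mapsto\bar u$ for the action of $-1$ on $F$.

By Jordan normal form, a finite $\mathbb F_p[\sigma]$-module is self-dual and has submodules of every dimension up to its own. By duality, its submodules and its quotients have the same isomorphism types.

Finally, suppose $p=2$ and $4\mid d$, and fix $\tau\in\Omega$ of order $4$. Let $\tau$ act on $\mathbb F_2^2$ by swapping coordinates, and define
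$$\chi_0:\ (0,0),\,(1,0),\,(1,1),\,(0,1)\ \longmapsto\ 1,\,\tau,\,\tau^2,\,\tau^3 .$$
Then $a\circ b=a+\chi_0(a)b$ makes $\mathbb F_2^2$ a brace, and $\chi_0$ is an isomorphism from its multiplicative group to $\langle\tau\rangle$. The $\tau$-equivariant linear surjections $F\to\mathbb F_2^2$ are the maps
$$\Pi_c(v)=\bigl(\operatorname{Tr}(cv),\operatorname{Tr}(\tau(c)v)\bigr),\qquad c\in F^{\tau^2}\setminus F^{\tau}.\tag{2.1}$$

## 3. Constructions

Throughout this section $p\mid q-1$ and $Q=(\mathbb F_q,+)$.

### 3.1. The exponents $d$, $2d$ and $3d$

Our first construction generalises Byott's. Let $k\in\{1,2\}$, or let $k=3$ with $d$ odd. Put $U=F^k$. Let $\chi:U\to\Omega$ satisfy
$$\chi\bigl(v+\chi(v)(w)\bigr)=\chi(v)\chi(w),\tag{3.1}$$
and suppose that $\chi$ is not identically $1$ on any of the $k$ summands. One example is $\chi(v)=\sigma^{\operatorname{Tr}(v_1+\dots+v_k)}$. On $U\times Q$ define
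$$\begin{aligned}(v;x)+(w;y)&=(v_1+\xi^xw_1,\ \xi^yv_2+w_2,\ v_3+\xi^{-x}w_3;\ x+y),\\ (v;x)\circ(w;y)&=(v+s(w);\ x+sy),\qquad s=\chi(v),\end{aligned}\tag{3.2}$$
omitting the coordinates with index greater than $k$.

**Proposition 3.1.** *These operations define a simple skew brace $B(\chi)$ of order $p^{kd}q$.*

*Proof.* Addition defines a Frobenius group with kernel $U$ and complement $Q$. By (3.1), the graph of $(v;x)\mapsto\chi(v)$ is a subgroup of $(U\times Q)\rtimes\Omega$, so $\circ$ is a group law. We have
$$\lambda_{(v;x)}(w;y)=\bigl(\xi^{-x}s(w_1),\ s(w_2)+(1-\xi^{sy})v_2,\ \xi^xs(w_3);\ sy\bigr),$$
and substitution shows that this is an additive automorphism.

Let $I$ be a nonzero ideal. Then $I\cap U\neq0$, because $U$ is self-centralising in the additive group. The image of $\chi$ is a nontrivial $p$-group, so it contains $\sigma$. Hence the summands of $U$ are irreducible under the group generated by additive conjugations and the maps $\lambda_g$. They are pairwise nonisomorphic, since $\lambda_{(0;1)}$ acts on them as $\xi^{-1},1,\xi$, and $-1\notin\Omega$ when $k=3$.

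So $I$ contains a summand, and hence some $(v;0)$ with $\chi(v)\ne1$. Multiplicative conjugation by this element acts on $Q$ as $\chi(v)$, so $Q\subseteq I$. The additive normal closure of $Q$ is the whole group. ∎

### 3.2. A second construction

The next construction extends the asymmetric product of Catino, Colazzo and Stefanelli [CCS], as used in [BCJO2]. Nonsymmetric forms already appear in [D3]. The extra ingredient here is the pair $(W,f)$. The data are:

* a brace $A$ of $p$-power order and a homomorphism $\chi:(A,\circ)\to\Omega$;
* $W=0$ or $W=F(2)$, and a map $f:A\to W$ with $f(a\circ b)=f(a)+\chi(a)(f(b))$;
* the groups $Y=W\rtimes Q$ and $H=Y\rtimes(A,\circ)$, written multiplicatively, where $A$ acts on $W$ and $Q$ through $\chi$;
* a finite abelian $p$-group $U$ on which $H$ acts, with $C_U(Q)=0$;
* a biadditive map $\beta:U\times U\to(A,+)$ that is $Y$-invariant and satisfies $\beta(au,av)=\lambda_a\beta(u,v)$ for $a\in A$.

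**Proposition 3.2.** *Suppose that:*

(S1) *the kernel $A_0$ of the action of $H$ on $U$ lies in $A$, and $f(a)\neq0$ for all $0\ne a\in A_0$;*

(S2) *the values of $\beta$ generate $(A,+)$;*

(S3) *for each nonzero $H$-submodule $U'\le U$, the additive subgroup generated by $\beta(U,U')\cup\beta(U',U)$ contains some $a$ with $\chi(a)\neq1$.*

*Then there is a simple skew brace of order $|U|\,|A|\,|W|\,q$. It is a brace if $W=0$ and $\beta$ is symmetric.*

*Proof.* Let $N=U\times A\times Y$ with the group law
$$(u,a,y)+(u',a',y')=(u+u',\ a+a'-\beta(u,u'),\ yy').$$
Let $u\in U$, $h\in Y$ and $a\in A$ send $(v,b,y)\in N$ to
$$(u+v,\,b,\,y),\qquad(hv,\,b,\,hy),\qquad(av,\ a\circ b,\ {}^ay\,f(a))$$
respectively. By the cocycle identity for $f$, these formulas define an action of $G=U\rtimes H$. Each of the three maps is a left translation of $N$ composed with an automorphism. The automorphisms send $(v,b,y)$ to
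$$(v,\ b+\beta(u,v),\ y),\qquad(hv,\,b,\,y),\qquad(av,\ \lambda_ab,\ f(a)^{-1}\,{}^ay\,f(a)).$$
The orbit map $uha\mapsto(u,a,hf(a))$ is bijective. So we obtain a skew brace $B$, and we identify $G$ with $N$ by this map.

Let $I$ be a nonzero ideal, and suppose first that $I\cap U=0$. Then $I$ centralises $U$ in $G$, so $I\le U\times A_0$. The normal subgroups $A_0$ and $Y$ of $H$ meet trivially, so they commute. Therefore $[I,Q]\le I\cap U=0$, and hence $I\le A_0$. In $N$, the elements of $I$ thus have the form $(0,a,f(a))$. Invariance under additive conjugation by $Q$ forces $f(a)=0$, since $C_W(Q)=0$. This contradicts (S1).

Thus $U'=I\cap U$ is a nonzero $H$-submodule. For $u,v\in U$, the elements $u\circ v$ and $u+v$ of $B$ differ by $(0,\beta(u,v),1)$. If $u$ or $v$ lies in $I$, they have the same image in $B/I$. By (S3), $I$ therefore contains some $(0,a,1)$ with $\chi(a)\ne1$.

In $G$ this element is $f(a)^{-1}a$, whose image in the quotient $Q\rtimes\chi(A)$ does not centralise $Q$. So $q$ divides $|I|$, and the normal subgroup $I$ contains the Sylow subgroup $Q$. It then contains $[U,Q]=U$ and $[W,Q]=W$. By (S2), the subsets $U$ and $Y$ generate $N$. Hence $I=B$. ∎

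### 3.3. The exponents $d+1$ and $d+2$

Let $d$ be even, $W=0$ and $U=F(1)$, with $A$ acting through $\chi$.

For $n=d+1$, take $A=\mathbb F_p$ with $a\circ b=a+b$, and put $\chi(a)=\sigma^a$ and $\beta(u,v)=\operatorname{Tr}(u\bar v)$. This form is symmetric.

For $n=d+2$, where $p=2$ and $4\mid d$, take the brace $A=\mathbb F_2^2$ of §2.3, and put $\chi=\chi_0$ and $\beta(u,v)=\Pi_c(u\bar v)$.

In both cases $U$ is faithful and irreducible and $\beta$ is onto, so (S1)–(S3) hold.

### 3.4. The exponent $2d+1$ and all exponents $n>3d$

Let $k\ge2$ and $1\le m\le d$. Choose a surjection of $\mathbb F_p[\sigma]$-modules $\Pi:F\to A$ with $\dim A=m$, and a nonzero $\sigma$-invariant linear form $\ell$ on $A$. Put $\chi(a)=\sigma^{\ell(a)}$. Then $a\circ b=a+\chi(a)b$ makes $A$ a brace, and $\chi$ is a homomorphism. Let $W=F(2)$, and let $f:A\to W$ be an injective $\mathbb F_p[\sigma]$-linear map. Linearity gives the cocycle identity.

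Let $U=F(1)\oplus F(-1)\oplus F(1)\oplus\cdots$, with $k$ summands of alternating sign. Let $A$ act through $\chi$. Let $w\in W$ replace $u_1$ by $u_1+wu_2$ and fix the other coordinates. This defines an action of $H$. Put
$$b(u,v)=u_1v_2-u_2v_1+\sum_{i=2}^{k-1}u_iv_{i+1},\qquad\beta(u,v)=\Pi(b(u,v)).$$
The form $b$ is $Y$-invariant and $\sigma$-equivariant, so $\beta$ has the required invariance.

The kernel of $H$ on $U$ is $\ker\chi$, and $f$ is injective. This gives (S1).

If $b(u,U)=0$, then $u_1=u_2=0$ and $u_i=0$ for all $i<k$. If also $b(U,u)=0$, then $u_k=0$. So for a nonzero submodule $U'$, the additive span of $b(U,U')\cup b(U',U)$ is a nonzero $\sigma$-stable ideal of $F$. It equals $F$ by irreducibility, which gives (S2) and (S3).

The exponent is $n=(k+1)d+m$, and every $n>3d$ has this form.

If $m=1$, then $\chi$ is injective and we may instead take $W=0$. With $k=2$ this gives $n=2d+1$.

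### 3.5. The exponents $2d+2,\dots,3d$ for even $d$

Let $d$ be even and $1\le m<d$. We realise $n=2d+1+m$, taking $W=0$.

Let $M$ be an $m$-dimensional $\mathbb F_p[\sigma]$-module with an invariant symmetric bilinear form $\langle\ ,\ \rangle$. On $A=M\times\mathbb F_p$ define
$$(a,t)+(b,s)=(a+b,\ t+s-\langle a,b\rangle),\qquad(a,t)\circ(b,s)=(a+\sigma^tb,\ t+s).$$
This is a brace, with $\lambda_{(a,t)}(b,s)=(\sigma^tb,\ s+\langle a,\sigma^tb\rangle)$. Put $\chi(a,t)=\sigma^t$, and let $\sigma$ act on $(A,+)$ as $\lambda_{(0,1)}$.

The group $U$ will be one of two rings.

* The first is $F[\varepsilon]/(\varepsilon^2)$.
* The second, for $p=2$, is the direct factor of $(\mathbb Z/4)[Z]/(Z^q-1)$ lifting the direct factor $F$ of $\mathbb F_2[Z]/(Z^q-1)$. Here we put $\varepsilon=2$.

In both cases $\xi$ and the action of $\Omega$ lift to $U$; for the second ring this follows from the uniqueness of lifted idempotents. Also $\varepsilon^2=0$, and multiplication by $\varepsilon$ identifies $F=U/\varepsilon U$ with $\varepsilon U$.

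Suppose that we have an element $0\ne c\in F^\sigma$ and $\sigma$-equivariant additive maps
$$\iota:M\hookrightarrow F,\qquad\pi:F\twoheadrightarrow M,\qquad\Pi:U\to A,$$
where the first coordinate of $\Pi(u)$ is $\pi(u\bmod\varepsilon)$, such that for all $w\in F$ and $a\in M$
$$\Pi(\varepsilon w)=(0,\operatorname{Tr}(cw)),\qquad\langle a,\pi w\rangle=\operatorname{Tr}\bigl(c\,(\iota a+\overline{\iota a})\,w\bigr).\tag{3.3}$$
Let $x\in Q$ act on $U$ as $\xi^x$, let $(a,t)\in A$ act by $u\mapsto(1+\varepsilon\,\iota a)\sigma^t(u)$, and put $\beta(u,v)=\Pi(u\bar v)$.

The map $\beta$ is $Q$-invariant and is equivariant under $(0,1)$. The element $(a,0)$ multiplies $u\bar v$ by $1+\varepsilon(\iota a+\overline{\iota a})$, so (3.3) gives equivariance under $(a,0)$. The action of $H$ is faithful and $\Pi$ is onto, so (S1) and (S2) hold.

Every nonzero submodule $U'$ contains the irreducible module $\varepsilon U$. Indeed, if $U'\not\le\varepsilon U$, then $U'$ contains some $u\equiv1\pmod\varepsilon$, and hence contains $(a,0)u-u=\varepsilon\,\iota a\neq0$ for $a\ne0$. Since $(0,1)\in\beta(\varepsilon U,1)$, condition (S3) follows.

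It remains to supply the data. Put $F^\pm=\{w\in F:\bar w=\pm w\}$. Both spaces have dimension $d/2$.

**(a) $m\le d/2$.** Take an $m$-dimensional submodule $M\le F^-$ with the zero form. Let $\iota$ be the inclusion and $\pi$ any equivariant surjection. Use the first ring, with $c=1$ and $\Pi(w+\varepsilon w')=(\pi w,\operatorname{Tr}w')$. Then (3.3) is immediate.

**(b) $m>d/2$ and $p$ odd.** Take $M=F^+\oplus M^-$, where $M^-\le F^-$ is a submodule of dimension $m-d/2$. Put $\langle a,b\rangle=\operatorname{Tr}((a+\bar a)b)$. Let $\iota$ be the inclusion. Let $\pi$ be the identity on $F^+$ and an equivariant surjection $F^-\to M^-$ on $F^-$. Use the first ring, with $c=1$ and the additive map
$$\Pi(w+\varepsilon w')=\bigl(\pi w,\ \operatorname{Tr}w'-\tfrac12\langle\pi w,\pi w\rangle\bigr).$$
Then (3.3) holds, because $F^+$ and $F^-$ are orthogonal for the trace form.

**(c) $m>d/2$ and $p=2$.** Here $\sigma(w)=\bar w$. Write $r=d/2$ and $j=m-r$, so $1\le j<r$. Let $e_1,\dots,e_r$ be an $\mathbb F_2[\sigma]$-basis of $F$. Let
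$$\pi:F\to M=F/\operatorname{span}\{e_i+\bar e_i:i>j\}$$
be the quotient map, so $\dim M=m$. Give $M$ the form pulled back from $M/(1+\sigma)M$ for which $\langle\pi e_i,\pi e_l\rangle$ is $1$ if $i=l\le j$ and $0$ otherwise.

The map $w\mapsto\langle\pi w,\pi w\rangle$ is a nonzero invariant linear form. It therefore equals $\operatorname{Tr}(cw)$ for some $0\ne c\in F^\sigma$.

Use the second ring. Lifts of the $e_i$ generate it over $(\mathbb Z/4)[\sigma]$, and they form a basis by counting. Since $4A=0$, we can lift $\pi$ to an equivariant additive map $\Pi:U\to A$. The identity $2(a,t)=(0,\langle a,a\rangle)$ gives the first equation of (3.3).

For $i\le j$, write $\langle\pi e_i,\pi w\rangle=\operatorname{Tr}(cb_iw)$ with $b_i$ in the field $F^\sigma$. These $b_i$ are linearly independent. Extend them to an $\mathbb F_2$-basis $b_1,\dots,b_r$ of $F^\sigma=(1+\sigma)F$. Define an equivariant map $\iota$ as follows: for $i\le j$, send $\pi e_i$ to any $g_i$ with $g_i+\bar g_i=b_i$; for $i>j$, send $\pi e_i$ to $b_i$. Then $\iota$ is injective on the socle $M^\sigma$, and hence on $M$. The second equation of (3.3) holds for $a=\pi e_i$ and $a=\sigma\pi e_i$, and hence for all $a$.

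This proves the existence part of Theorem A.

## 4. The structure of a simple skew brace of order $p^nq$

Let $B$ be simple of order $p^nq$ with $n\ge1$, and put $N=(B,+)$ and $G=(B,\circ)$.

### 4.1. Sylow subgroups

The group $N$ is soluble, so the Fitting subgroup of $N/O_p(N)$ has order $q$ and is self-centralising. Conjugation on it gives a homomorphism $\theta:N\to\mathbb F_q^\times$. This is invariant under $\operatorname{Aut}N$, because $\mathbb F_q^\times$ is abelian. Hence $\theta(a\circ b)=\theta(a)\theta(b)$, and $\ker\theta$ is a nonzero ideal. So $\theta$ is trivial, and $R=O_p(N)$ is a normal Sylow $p$-subgroup of $N$.

There is a subset $Q$ of size $q$ that is a subgroup of both $N$ and $G$. This is a case of [Tr, Theorem 2.1], and we include the short argument. The group $G$ permutes the left cosets of all Sylow $q$-subgroups of $N$, and the number of these cosets is a power of $p$. So a Sylow $q$-subgroup of $G$ stabilises one of them. After conjugating, we may assume that this coset contains $0$, and then it equals that Sylow subgroup of $G$. For $x\in Q$, the maps $\lambda_x$ and $\mu_x$ fix $Q$ pointwise, since $q\nmid|\operatorname{Aut}Q|$.

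The group $G$ acts transitively by affine maps on $N/R\cong\mathbb F_q$, with point stabiliser $P=(R,\circ)$. Let $K\le P$ be the kernel of this action and $\chi:G\to\mathbb F_q^\times$ its linear part. Then
$$G/K\cong\mathbb F_q\rtimes S,\qquad S=\chi(G)\cong P/K.$$
If $S=1$, then $R=K$ is an ideal. So $S$ is a nontrivial cyclic $p$-group, and therefore $p\mid q-1$.

Inside $G$, put
$$L=[K,Q],\qquad C=C_K(Q).$$
Then $L=K\cap O^p(G)$ is normal in $G$ and $K=L\circ C$. The Frattini argument gives $G=L\circ N_G(Q)$.

### 4.2. Chief factors

As in the approach through trifactorised groups [BE], we work in $\Gamma=N\rtimes_\lambda G$. An element $(y,g)$ acts on $N$ as $\operatorname{inn}(y)\lambda_g$. Let $Q_+\le N$ and $Q_\circ\le G$ be the two copies of $Q$, and put
$$E=Q_+\times Q_\circ,\qquad O=R\rtimes K,\qquad T=[O,E],\qquad D=TE.$$
Then $O$ is a normal $p$-subgroup of $\Gamma$, and $\Gamma/O\cong E\rtimes S$ with $S$ acting by scalars. Hence $D=O^p(\Gamma)$ is generated by the $q$-elements of $\Gamma$, and $T=D\cap O$ is normal in $\Gamma$.

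The group $O$ centralises the $\Gamma$-chief factors of $R$ and of $O/R\cong K$. So Lemma 2.1 applies to these factors, and chief series of $R$ and of $K$ are central series. Call a factor *large* if it is not the trivial module. Note that $Q_+$ acts trivially on $O/R$, and that $D$ centralises any invariant section with no large factor.

Suppose that $R$ had a trivial chief quotient $R/R_1$. Then $N/R_1\cong C_p\times C_q$, and the projection $N\to C_p$ is $\lambda$-invariant. Its kernel would be a nonzero proper ideal. Therefore
$$R=[R,D],\qquad\text{and hence}\qquad R\le T=R\rtimes L.\tag{4.1}$$
In particular $R$ has a large factor. Its dimension is $|\langle p,S\rangle|$, which is $d$ times a power of $p$. Thus $n\ge d$.

**From now on, assume that $n<2d$, or that $d$ is odd and $n<3d$.**

Since $p\ge3$ when $d$ is odd, it follows that $\langle p,S\rangle=\Omega$. So large factors have dimension $d$, the order $|S|$ divides $d$, and $|S|<p^d$.

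If $d$ is odd, then no two weights of a large factor $V$ are mutually inverse. Consequently:

$(\ast)$ *For odd $d$, every $E$-invariant biadditive map from $V\times V$ to an abelian group is zero.*

### 4.3. Three lemmas

**Lemma 4.1.** *Let $X$ be a $\Gamma$-invariant section of $R$ with $X=[X,D]$ and with exactly one large factor $V$. Then $A=[X,T]$ is elementary abelian, is centralised by $D$, and satisfies $X/A\cong V$.*

*Proof.* Let $A$ be a maximal proper $\Gamma$-invariant subgroup of $X$. Since $X=[X,D]$, the factor $X/A$ is $V$. So $D$ centralises $A$, and $A$ is central in $X$ by (4.1). The group $T$ acts trivially on $V$ and on $A$, and hence acts through a homomorphism $T\to\operatorname{Hom}(V,A)$. Thus $[X,T]\le A$ is elementary abelian.

The group $\tilde X=X/[X,T]$ is abelian, since $R\le T$. It satisfies $\tilde X=[\tilde X,D]=[\tilde X,E]$, so $C_{\tilde X}(E)=0$. Hence $A=[X,T]$. ∎

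**Lemma 4.2.** *Let $d$ be odd. Suppose that a $\Gamma$-quotient $X=R/R_2$ has exactly one large factor and at least one trivial factor. Then $C$ is nontrivial and $|K|\ge p^d|X|$.*

*Proof.* Take $V$ and $A\ne0$ as in Lemma 4.1. By $(\ast)$, the commutator map $V\times V\to A$ vanishes, so $X$ is abelian. Hence $T$ acts through an $E$-homomorphism
$$\beta:L\cong T/R\to\operatorname{Hom}(V,A),$$
and the values $\beta(l)(v)$ generate $A$. The module $\beta(L)$ is nonzero and $\Gamma$-invariant, so its weights are exactly the inverses of those of $V$. As $Q_+$ centralises $T/R$, it centralises $V$, and hence $X$. Thus $N/R_2=X\times Q$.

It follows that $G$ acts by affine maps on $X=N/(R_2+Q)$, and hence on $V$. Write $y\mapsto[y]$ for the map $X\to V$. An element $l\in L$ acts on $X$ by
$$y\mapsto y+\delta(l)+\beta(l)[y],\tag{4.2}$$
where $\delta(l)$ is the image of $l\in R$ in $X$.

On $V$, the group $K$ acts by the translations in some $G$-submodule. This submodule is nonzero, because $P$ is transitive and $|P:K|<|V|$. So it is $V$. Therefore $l\mapsto[\delta(l)]$ is a homomorphism from $L$ onto $[V,Q]=V$. Let $L_1$ be its kernel. Then $\beta(L_1)=\beta(L)$, since $V$ and $\beta(L)$ have no weight in common.

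By (4.2), the commutator of $w\in L_1$ and $l\in L$ acts on $X$ as translation by $\beta(w)[\delta(l)]$. So the image of $L$ in the affine group contains all translations by $A$, and $Q$ centralises these.

Thus $L$ has the $d$ weights of $V$, their $d$ inverses, and the trivial weight with multiplicity at least $\dim A$. Hence $C$ is nontrivial and $|K|\ge p^{2d}|A|=p^d|X|$. ∎

**Lemma 4.3.** *Suppose that $R=[R,Q_+]$, and that the nontrivial $E$-weights of $R$ have multiplicity one and are powers of a single character. Then $A=C_R(Q_+)$ equals $Z(N)$ and is centralised by $E$. Moreover, for each $\rho\in\{\lambda,\mu\}$, one of the following holds:*

1. *$\rho(Q)=1$ and $L\le\ker\rho$;*
2. *the subgroup of $N$ fixed by $\rho(Q)$ is $A+Q$, and $C\le\ker\rho$.*

*The first alternative does not hold for both $\lambda$ and $\mu$.*

*Proof.* The character in question is nontrivial on $Q_+$, so distinct weights have distinct restrictions to $Q_+$. Hence $A=C_R(E)$, and Lemma 2.2(b) applies to the action of $Q_+$ on $R$. Applied to $\operatorname{inn}(a)$ for $a\in A$, it shows that $A$ is central. As $Q$ is not central in $N$, we get $A=Z(N)$.

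Let $h\in K$, and choose $r\in R$ with $\lambda_h(Q)=r+Q-r$. The automorphism $\operatorname{inn}(-r)\lambda_h$ fixes $Q$ pointwise, because it is trivial on $N/R$. It is also trivial on the chief factors of $R$. By Lemma 2.2(b), it is the identity. Thus $\lambda(K)$ and $\mu(K)$ lie in $\operatorname{inn}(R)$.

The group $\rho(Q)$ is induced by a subgroup of $E$ of order $q$, namely $Q_\circ$ or the diagonal. If the character is trivial on that subgroup, then $\rho(Q)=1$, and so $L=[K,Q]\le\ker\rho$.

Otherwise $\rho(Q)$ has no nonzero fixed point on $R/A$, and its fixed subgroup in $N$ is $A+Q$. For $c\in C$, write $\rho_c=\operatorname{inn}(r)$ with $r\in R$. This commutes with $\rho(Q)$, so the coset $r+A$ is fixed by $\rho(Q)$. Hence $r\in A$ and $\rho_c=1$.

The last assertion holds because $Q$ is not central in $N$. ∎

## 5. The missing exponents

Keep the assumption of §4.2. Let $R$ have $k$ large factors and $m$ trivial factors, so that $n=kd+m$ and $k\in\{1,2\}$. The next proposition completes the proof of Theorem A.

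**Proposition 5.1.** *Suppose $m>0$. If $k=1$, then $d$ is even. Moreover, either $m=1$, or $p=m=2$ and $4\mid d$.*

*Proof.* If $k=1$ and $d$ is odd, then Lemma 4.2 with $X=R$ gives $|K|>|R|$, which is absurd. So either $k=1$ and $d$ is even, or $k=2$ and $d$ is odd. In both cases $m<d$, and $K$ has at most $k$ large factors.

It suffices to prove either that $m=1$ or that the following holds.

$(\dagger)$ *There is a $\Gamma$-invariant elementary abelian subgroup $A\le R$ of order $p^m$ with $A\cap K=0$.*

Indeed, given $(\dagger)$, the group $(A,\circ)$ embeds in the cyclic group $S$ and acts regularly on $(A,+)$ by affine maps. Lemma 2.3 then gives the result, because $|S|$ divides $d$.

**Case 1: $k=2$, and $Q_+$ acts nontrivially on exactly one large factor of $R$.**

The subgroup $Y=[R,Q_+]=R\cap O^p(N)$ is $\Gamma$-invariant. Its nontrivial $Q_+$-weights form one $\Omega$-orbit, which contains no inverse pair. By Lemma 2.2(a), $Y$ has no trivial $Q_+$-weight, so $|Y|=p^d$. Lemma 4.2 applied to $R/Y$ gives $|K|\ge|R|$, a contradiction.

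**Case 2: $Q_+$ acts trivially on every large factor of $R$.**

Here $N=R\times Q$, and $\lambda(K)$ and $\mu(K)$ fix $Q$ pointwise. Hence
$$x\circ h\circ x^{-1}=\lambda_x(h)=\mu_x(h)\qquad(x\in Q,\ h\in K).\tag{5.1}$$

*The weights of $R$ and $K$.* Let $R_i/R_{i+1}$ be a large factor. The natural map $(K\cap R_i,\circ)\to R_i/R_{i+1}$ is a homomorphism, and it is $Q$-equivariant by (5.1). Its image has index at most $|S|<q$. A proper $Q$-submodule has index greater than $q$, since $Q$ has no nonzero fixed point on the quotient. So the map is onto. As $K$ has at most $k$ large factors, $K$ and $R$ have the same nontrivial weights, with the same multiplicities.

If $k=2$, Lemma 2.2(a) applied to $T=[T,E]$ shows that the two orbits of weights are mutually inverse, and hence distinct. So for either value of $k$, neither $R$ nor $K$ has a repeated nontrivial weight.

*The group $C$ is trivial.* Let $c\in C$. By Lemma 2.2(b), $c$ centralises $L$, and both $\lambda_c$ and $\mu_c$ fix $Y=[R,Q_\circ]$ pointwise.

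The subgroup $Y$ is normal in $N$ and invariant under $\lambda(N_G(Q))$. Since $G=L\circ N_G(Q)$, the subgroups $\lambda_l(Y)=\mu_l(Y)$, for $l\in L$, generate a $\Gamma$-invariant subgroup of $R$. The corresponding quotient is centralised by $E$, so this subgroup is $R$ by (4.1).

As $c$ commutes with each $l$, the maps $\lambda_c$ and $\mu_c$ fix each of these subgroups pointwise. They also fix $Q$ pointwise. Thus $c\in\operatorname{Soc}B=0$.

*The subgroup $A$.* If $k=1$, put $X=R$. If $k=2$, choose $X$ so that $R/X$ is a large factor. In the latter case $X=[X,D]$, since otherwise Lemma 4.2 applied to $R/[X,D]$ would make $C$ nontrivial. Lemma 4.1 now gives a $\Gamma$-invariant elementary abelian subgroup $A\le X$ of order $p^m$, centralised by $E$. By (5.1), $A\cap K\le C$, which proves $(\dagger)$.

**Case 3: $Q_+$ acts nontrivially on every large factor of $R$.**

By (4.1), $R=[R,Q_+]$. If $k=2$, then Lemma 2.2(a) shows that the two orbits of $E$-weights are mutually inverse. So Lemma 4.3 applies for either value of $k$. Put $A=C_R(Q_+)=Z(N)$. It has order $p^m$ and lies in $R'$.

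If $R'$ has no large factor, then $R'=A$. Otherwise $k=2$ and $R/R'$ is a single large factor. Then $\gamma_2(R)/\gamma_3(R)$ has no trivial weight, by $(\ast)$. It is therefore the other large factor, and $\gamma_3(R)=A$. Thus $A$ is always the last nontrivial term of the lower central series.

The abelian group $R/R'$ has no repeated weight, so it has exponent $p$. The same is then true of all lower central factors. Hence $A$ is elementary abelian.

*Case 3a: $\lambda(Q)\ne1$ and $\mu(Q)\neq1$.*

By Lemma 4.3, $C\le\operatorname{Soc}B=0$. So $|K|$ is a power of $p^d$. Since $|K||S|=p^{kd+m}$, and both $|S|$ and $p^m$ are less than $p^d$, we get $|S|=p^m$. Also $K\cap N_G(Q)=C$ is trivial, so
$$|N_G(Q)|=q|S|=|A+Q|.$$

Let $g\in N_G(Q)$. Then $\lambda_g$ preserves the fixed subgroup $A+Q$ of $\lambda(Q)$, and hence preserves $Q$. The same holds for $\mu_g$. So $\operatorname{inn}(g)$ preserves $Q$, which means that $g\in A+Q$. Therefore $N_G(Q)=A+Q$ and $A\cap K=0$. This is $(\dagger)$.

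*Case 3b: one of $\lambda(Q)$ and $\mu(Q)$ is trivial.*

Passing to the opposite skew brace if necessary, assume $\lambda(Q)=1$. Then $L\le\ker\lambda$ and $C\le\ker\mu$. So $L$ and $C$ are additive subgroups, and $K=L+C$. Both $L\cap A$ and $C\cap A$ lie in the socle, so both are zero.

For $l\in L$ and $g\in G$ we have $g\circ l\circ g^{-1}=\mu_g(l)$. Also $\mu_x=\operatorname{inn}(x)$ for $x\in Q$. As $L\cap A=0$, all chief factors of $G$ in $L$ are large. Moreover $L+A\ne R$, because $L\neq R$ and $A$ lies in the Frattini subgroup of $R$. So $L$ has fewer than $k$ chief factors.

If $L=0$, then $K=C$ and $(\dagger)$ holds. We may therefore assume that $k=2$, that $d$ is odd, and that $L$ is an irreducible $\mu(G)$-module of order $p^d$.

Put $R_1=L+A$. If $R'=A$, then $R_1$ is normal in $R$. If $R'\ne A$, then $R/R'$ is irreducible under $\mu(G)$, which induces the same group on it as $\Gamma$ does. As $L$ does not generate $R$, we then have $L\le R'$, and so $R_1=R'$.

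In both cases $R_1$ is $\Gamma$-invariant, $V=R/R_1$ is a large factor, and $[R_1,R]\le A$. By $(\ast)$, $R_1$ is abelian. Additive commutators therefore define a $\mu(G)$-equivariant biadditive map
$$\omega:L\times V\to A.$$
Its values generate $A$. This is clear when $A=\gamma_3(R)$. When $A=R'$, it follows by applying $(\ast)$ to the commutator map $V\times V\to A/[R_1,R]$.

Let $V_0$ be the image of $K$, equivalently of $C$, in $V$. The group $P$ acts transitively on $V$ by affine maps, and its normal subgroup $K$ acts by the translations in $V_0$. So $V_0$ is invariant under $\lambda(P)$, which acts on $V$ as $\mu(P)$ does. Since $p$ is odd, Lemma 2.3 gives $|V:V_0|\le p$.

Suppose that $(\dagger)$ fails, and take $0\ne l+c\in A\cap K$ with $l\in L$ and $c\in C$. Then $l\neq0$ and $c\in R_1$. The additive commutators of $c$ with elements of $C$ lie in $C\cap A=0$. Hence $\omega(l,V_0)=0$.

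The annihilator of $V_0$ in $L$ is thus a nonzero $\mu(P)$-module, so it contains a nonzero $\mu(P)$-fixed vector $l_0$. The subgroup $A_1=\omega(l_0,V)$ has order at most $p$. It is invariant under $\mu(P)$, and hence under $\mu(G)$, because $\mu(Q)$ centralises $A$. So
$$\{l'\in L:\omega(l',V)\le A_1\}$$
is a nonzero $\mu(G)$-submodule of $L$, and must be $L$. It follows that $A=A_1$, and so $m=1$. ∎

## 6. Classification

### Proof of Theorem B

*Step 1: reduction to $B(\chi)$.* Let $n=d$. Then $R$ is a single large factor. Since $1<|K|<p^d$, the group $K$ has no large factor. So $L$ is trivial, $K=C$, and $Q$ is normal in $G$. The group $Q_+$ acts nontrivially on $R$, since otherwise $Q$ would be an ideal. Thus Lemma 4.3 applies, with $A=0$.

As $C$ is nontrivial and the socle is zero, exactly one of $\lambda(Q)$ and $\mu(Q)$ is trivial. Since $Q$ is the unique Sylow $q$-subgroup of $G$, this divides the isomorphism classes into two disjoint sets, which are interchanged by taking opposites. We may therefore assume that $\mu(Q)=1$.

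Then $\lambda_x=\operatorname{inn}(-x)$ for $x\in Q$, and $K\le\ker\lambda$. Each $\lambda_g$ preserves the fixed subgroup $Q$ of $\lambda(Q)$, and acts on it as $\chi(g)$. So $R$ is an irreducible module for $Q_+\rtimes S$, where $S\cong P/K$ acts through $\lambda$. By Lemma 2.1, we can identify $Q$ with $\mathbb F_q$ in such a way that $R\cong F(1)$.

For $v\in R$ and $x\in Q$ we have $v+x=x\circ v$, so $\lambda_{v+x}=\operatorname{inn}(-x)\lambda_v$. Writing $(v;x)$ for $v+x$, we obtain exactly the operations (3.2) with $k=1$. Thus $B=B(\chi)$ for a nonconstant solution $\chi:F\to\Omega$ of (3.1), with image $S$. Conversely, every such $B(\chi)$ is simple by Proposition 3.1, and has $\mu(Q)=1$.

*Step 2: isomorphisms.* An isomorphism $B(\chi)\to B(\chi')$ preserves $F$ and $Q$, which are normal Sylow subgroups of the additive and multiplicative groups respectively. So it has the form $(v;x)\mapsto(\psi(v);tx)$, with $\psi(\xi v)=\xi^t\psi(v)$. Comparing eigenvalues gives $t\in\Omega$, and then $\psi(v)=u\,t(v)$ for a unit $u\in F$. By (3.2), such a map preserves $\circ$ if and only if
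$$\chi'(u\,t(v))=\chi(v)\ \text{ for all }v,\qquad u\in(F^S)^\times.\tag{6.1}$$
In particular $S$ is an isomorphism invariant.

*Step 3: solutions of (3.1).* The map $\chi$ is a homomorphism on $(F,\circ)$, with kernel $K$. For $h\in K$ we have $h\circ v=h+v$. So $K$ is a subspace, and the fibres of $\chi$ are its additive cosets. The equality $v\circ K=K\circ v$ shows that $K$ is $S$-invariant. The cyclic group $(F,\circ)/K\cong S$ therefore acts regularly on $F/K$ by affine maps. By Lemma 2.3, either $|S|=p$, or $p=2$ and $|S|=4$.

Suppose $|S|=p$. Then the linear action of $S$ on $F/K$ is trivial, so the solutions are
$$\chi(v)=\sigma^{\operatorname{Tr}(cv)},\qquad c\in(F^S)^\times.$$
By (6.1), they all give the same isomorphism class. For $c=1$, the automorphisms are given by $u=1$ and arbitrary $t\in\Omega$. This is the pair in part 1 of the theorem.

Suppose $|S|=4$. Then $d=4r$ for some $r$, and $S=\langle\tau\rangle$. Here $d=\operatorname{ord}_q(2)$, so $F$ is a field with Galois group $\Omega$.

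Let $e_j\in F/K$ be the coset on which $\chi=\tau^j$. Then $e_{j+1}=e_1+\tau e_j$. Since $e_2\ne0$, the vectors $e_1$ and $\tau e_1$ form a basis of $F/K$, and $\tau$ swaps them. Hence the solutions are exactly the maps $\chi_0\Pi_c$, with $\Pi_c$ as in (2.1), and $c\in\mathbb F_{2^{2r}}\setminus\mathbb F_{2^r}$ is determined by $\chi$.

Condition (6.1) becomes $c'=t(c)/u$ with $u\in\mathbb F_{2^r}^\times$. There is a unique rescaling of $c$ for which $c+\tau(c)=1$, that is,
$$c^{2^r}+c+1=0.$$
Every root of this polynomial lies in $\mathbb F_{2^{2r}}\setminus\mathbb F_{2^r}$. So the isomorphism classes correspond to the Galois orbits of its roots, and hence to its irreducible factors. The automorphism group is the stabiliser of $c$ in $\Omega$, which is cyclic of order $d/[\mathbb F_2(c):\mathbb F_2]$.

Finally, we count the orbits under $\operatorname{Gal}(\mathbb F_{2^{2r}}/\mathbb F_2)$. An element of even order fixes no root, since its fixed field lies in $\mathbb F_{2^r}$. An element of odd order $j$ has fixed field $\mathbb F_{2^{2r/j}}$. The roots in that field are the $2^{r/j}$ elements of trace $1$ over $\mathbb F_{2^{r/j}}$. So the number of orbits is
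$$\frac1{2r}\sum_{j\mid r,\ j\text{ odd}}\varphi(j)2^{r/j}.$$
Each orbit contributes one opposite pair. ∎

### Proof of Theorem C

Existence was shown in §3.3. Let $B$ be a simple brace of order $p^{d+1}q$. We are in Case 2 of Proposition 5.1, with $k=m=1$. So $A$ is a trivial $\Gamma$-module of order $p$, $A\cap K=0$, and $K$ is a single large factor. Consequently $|S|=p$, and $\chi$ identifies $(A,\circ)$ with $S$.

For $a\in A$ we have $a\circ Q=a+Q=Q\circ a$. Hence
$$G=K\rtimes(Q\circ A)\cong F(1)\rtimes(\mathbb F_q\rtimes S).$$
Every element of $B$ is uniquely of the form $h\circ x\circ a=h+x+a$, with $h\in K$, $x\in Q$ and $a\in A$. Addition is therefore determined by the map
$$\beta(h,h')=h\circ h'-h-h'=\lambda_h(h')-h'\in A\cong\mathbb F_p\qquad(h,h'\in K).$$

This map is a homomorphism in $h\in(K,\circ)$. It is symmetric, because $K$ and $N$ are abelian, and it is nonzero by Lemma 4.1. For $g\in Q\circ A$ we have $g\circ h\circ g^{-1}=\lambda_g(h)$, because $\lambda(K)$ fixes $g$. So $\beta$ is invariant under $\mathbb F_q\rtimes S$.

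Identify $K$ with $F(1)$. Invariance under $\mathbb F_q$ gives $\beta(v,w)=\operatorname{Tr}(cv\bar w)$ for some $c\neq0$. Invariance under $S$ gives $c\in F^S$, and symmetry gives $c=\bar c$.

Rescaling the identification by $u\in(F^S)^\times$ replaces $c$ by $cu\bar u$. If $p$ is odd, the bar is a nontrivial involution of the finite field $F^S$, and its norm map is onto the fixed field. If $p=2$, the bar is trivial on $F^S$, and $u\mapsto u^2$ is onto. In either case we can arrange that $c=1$. This determines $B$ up to isomorphism. ∎
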